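\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bX}{\mathbf{X}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
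\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}

\title{An elementary derivation of Gibbs measures for nonlinear Schr\"odinger equations with unbounded interaction potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Sohinger's theorem that the Gibbs measure of the defocusing nonlocal nonlinear Schr\"odinger equation on $\mathbb{T}^d$, $d=1,2,3$, with an $L^p$ interaction potential, is the high-temperature limit of thermal states of a Bose gas. We cover all the potentials and regularisations of the original result, including the endpoint case in two dimensions, with convergence in the same norms. The grand canonical ensemble and its modified version are treated together.

The proof rests on one inequality. It bounds the distance between quantum and classical correlation functions by the square root of the $L^1$ distance between two random variables: the classical interaction, and the quantum interaction evaluated on a Poisson process. The latter distance is estimated by computing a variance. We use no perturbation series, functional integral or entropy, and no trace inequality other than Cauchy--Schwarz.
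\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Setup of the problem}

Let $\Lambda=\mathbb{R}^d/\Z^d$ with $d\in\{1,2,3\}$, and fix $\kappa>0$. The one-body Hamiltonian $h=-\Delta+\kappa$ on $\fH=L^2(\Lambda)$ satisfies
\[
he_k=\lambda_ke_k\,,\qquad e_k(x)=\ee^{2\pi\ii k\cdot x}\,,\qquad \lambda_k=4\pi^2|k|^2+\kappa\,,\qquad k\in\Z^d\,.
\]
The nonlocal nonlinear Schr\"odinger equation with interaction potential $w$,
\[
\ii\partial_t v=hv+(w*|v|^2)\,v\,,
\]
has an invariant Gibbs measure for a large class of $w$, by work of Bourgain \cite{Bou}. To derive this measure microscopically is to show that its correlation functions are the limits of those of a Bose gas whose temperature $\tau$ tends to infinity, while the coupling constant is $1/\tau$.

The first such derivation, which covers $d=1$, is due to Lewin, Nam and Rougerie \cite{LNR15}. For $d=2,3$ the interaction has to be renormalised. Fr\"ohlich, Knowles, Schlein and Sohinger \cite{FKSS17} treated this case for bounded $w$ and a modified grand canonical ensemble, by Borel summation of a graphical expansion. Sohinger \cite{Soh} extended that method to unbounded potentials in the optimal range of $L^p$ spaces. For continuous potentials, the unmodified ensemble was later treated by a functional integral in \cite{FKSS22} and, under more regularity, by a variational argument in \cite{LNR21}. Certain singular Bessel potentials in two dimensions are treated in \cite{NZZ}. The simplest approach to these limits that we know of is the recent variational method of Liang \cite{Lia1,Lia2}, which starts from the coherent state representation of the free gas.

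Our purpose is to prove the main results of \cite{Soh} by an argument that needs neither an expansion nor a variational principle. In Section~\ref{sec:strategy} we say what it takes from earlier work, in particular from \cite{Lia1}, and what it removes.

\subsubsection*{Notation and conventions}
Inner products are linear in the second variable. We write $\hat w(k)=\int_\Lambda w\,\bar e_k$ and $\langle k\rangle=(1+|k|^2)^{1/2}$. The symmetric subspace of $L^2(\Lambda^n)$ is $\fH^{(n)}$, with $\fH^{(0)}=\mathbb{C}$. The trace class and the Hilbert--Schmidt class are $\fS^1$ and $\fS^2$, and we set
\[
\fS=\fS^1\quad\text{if } d=1\,,\qquad \fS=\fS^2\quad\text{if } d=2,3\,.
\]
Thus $h^{-1}\in\fS$ in each dimension. The dual norm $\|\cdot\|_*$ is the operator norm if $d=1$ and the Hilbert--Schmidt norm if $d=2,3$. We always take $\tau\geq1$. Constants $C$ do not depend on $\tau$, and constants $C_r$ depend only on $r$, $d$ and $\kappa$.

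\subsection{The classical system}

Let $\omega=(\omega_k)_{k\in\Z^d}$ be independent complex Gaussians with density $\pi^{-1}\ee^{-|z|^2}$. We write $\mathbb{P}$ and $\E$ for probability and expectation. The classical free field is the random distribution
\[
\phi=\sum_{k}\lambda_k^{-1/2}\,\omega_k\,e_k\,.
\]

\begin{definition}\label{def:w}
Let $w\in L^1(\Lambda)$ be real and even. We call $w$ \emph{$d$-admissible} if $w\in L^p(\Lambda)$ for a finite $p$ and one of the following holds:
\[
d=1,\ \ p\geq1,\ \ w\geq0\,;\qquad d=2,\ \ p>1,\ \ \hat w\geq0\,;\qquad d=3,\ \ p>3,\ \ \hat w\geq0\,.
\]
We call $w$ \emph{endpoint-admissible} if $d=2$ and $0\leq\hat w(k)\leq C\langle k\rangle^{-\epsilon}$ for some $\epsilon>0$.
\end{definition}

These classes contain those of \cite{Soh}, where $w$ is also required to be unbounded and, in the endpoint case, pointwise nonnegative.

For $d=1$ the classical interaction is
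\[
W=\frac12\int\dd x\,\dd y\,|\phi(x)|^2\,w(x-y)\,|\phi(y)|^2\,.
\]
For $d=2,3$, let $\phi_{[K]}$ be the part of $\phi$ with frequencies $|k|\leq K$ and put $\varrho_{[K]}=\sum_{|k|\leq K}\lambda_k^{-1}$. Then $W$ is the limit in $L^1(\mathbb{P})$, as $K\to\infty$, of
\[
W_{[K]}=\frac12\int\dd x\,\dd y\,\big(|\phi_{[K]}(x)|^2-\varrho_{[K]}\big)\,w(x-y)\,\big(|\phi_{[K]}(y)|^2-\varrho_{[K]}\big)\,.
\]
The existence of this limit is proved along the way, in Lemma~\ref{lem:23}. In all cases $0\leq W<\infty$ almost surely, so that $z=\E\,\ee^{-W}>0$. The Gibbs measure is $z^{-1}\ee^{-W}\dd\mathbb{P}$. Its $r$-particle correlation function is the operator on $\fH^{(r)}$ with distribution kernel
\begin{equation}\label{eq:gamma}
\gamma_r(x_1,\dots,x_r;y_1,\dots,y_r)=z^{-1}\,\E\big[\ee^{-W}\phi(x_1)\cdots\phi(x_r)\,\bar\phi(y_1)\cdots\bar\phi(y_r)\big]\,.
\end{equation}
For a trigonometric polynomial $f\in\fH^{(r)}$ we have
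\[
0\leq z\,\langle f,\gamma_rf\rangle\leq\E\,|\langle f,\phi^{\otimes r}\rangle|^2=r!\,\langle f,(h^{-1})^{\otimes r}f\rangle\,,
\]
and therefore $\gamma_r\in\fS$.

\subsection{The quantum system}

As in \cite{Soh}, the particles interact through a bounded, $\tau$-dependent approximation of $w$.

\begin{definition}\label{def:wtau}
A \emph{regularisation} of $w$ is a family $(w_\tau)_{\tau\geq1}$ of real even functions such that:
\begin{itemize}
\item[(i)] $w_\tau\geq0$ if $d=1$, and $\hat w_\tau\geq0$ if $d=2,3$;
\item[(ii)] $\|w_\tau\|_{L^\infty}\leq C\tau^\beta$, where $0<\beta<1$ if $d=1,2$, and $0<\beta<\frac12$ if $d=3$;
\item[(iii)] $w_\tau\to w$ in $L^p$ in the $d$-admissible case, and in $H^{-1+\epsilon/2}$ in the endpoint case.
\end{itemize}
\end{definition}

An example is $w_\tau=\ee^{s\Delta}w$ with $s=\tau^{-2\beta/d}$. Properties (i)--(iii) are among those imposed in \cite[Lemmas 1.5--1.7]{Soh}, so every family allowed there is allowed here. (Evenness is no restriction, since only the even part of $w_\tau$ enters the Hamiltonian.) For $d=2,3$, letting $s\downarrow0$ in $(\ee^{s\Delta}w_\tau)(0)\leq\|w_\tau\|_{L^\infty}$ gives
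\begin{equation}\label{eq:summable}
\sum_q\hat w_\tau(q)\leq\|w_\tau\|_{L^\infty}\,,
\end{equation}
and we identify $w_\tau$ with the sum of its Fourier series.

Let $\cX=\bigsqcup_{n\geq0}\Lambda^n$ be the space of configurations $\bx=(x_1,\dots,x_n)$. It carries Lebesgue measure on each $\Lambda^n$, and $\Lambda^0$ is a point of mass one. The Fock space $\cF=\bigoplus_n\fH^{(n)}$ consists of the symmetric functions in $L^2(\cX)$. We write $\cN$ for the number operator, and $\phi_\tau,\phi_\tau^*$ for the usual annihilation and creation operators multiplied by $\tau^{-1/2}$. The free Hamiltonian $H_{\tau,0}$ acts on $\fH^{(n)}$ as $\tau^{-1}\sum_{i=1}^nh_i$. The free state, its rescaled occupation numbers and its density are
\[
\Gamma=\frac{\ee^{-H_{\tau,0}}}{Z_0}\,,\qquad g_k=\frac1{\tau(\ee^{\lambda_k/\tau}-1)}\,,\qquad\varrho_\tau=\sum_kg_k<\infty\,,
\]
where $Z_0=\tr\ee^{-H_{\tau,0}}$. Note that $g_k\leq\lambda_k^{-1}$ and that $g_k\to\lambda_k^{-1}$ as $\tau\to\infty$.

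For $d=1$ the quantum interaction is $\frac12\int\dd x\,\dd y\,\phi_\tau^*(x)\phi_\tau^*(y)w_\tau(x-y)\phi_\tau(x)\phi_\tau(y)$. This is multiplication by
\begin{equation}\label{eq:W1}
W_\tau(\bx)=\frac1{2\tau^2}\sum_{i\neq j}w_\tau(x_i-x_j)\,.
\end{equation}
For $d=2,3$ it is $\frac12\int\dd x\,\dd y\,(\phi_\tau^*(x)\phi_\tau(x)-\varrho_\tau)\,w_\tau(x-y)\,(\phi_\tau^*(y)\phi_\tau(y)-\varrho_\tau)$. This is multiplication by
\begin{equation}\label{eq:W23}
W_\tau(\bx)=\frac12\sum_q\hat w_\tau(q)\,|D_q(\bx)|^2\,,\qquad D_q(\bx)=\frac1\tau\sum_i\bar e_q(x_i)-\varrho_\tau\mathbf{1}_{q=0}\,.
\end{equation}
In both cases $W_\tau$ is a nonnegative symmetric function on $\cX$ that is bounded on each $\Lambda^n$.

For $0\leq\eta<\frac12$ we set
\begin{equation}\label{eq:P}
P_\tau^\eta=\ee^{-\eta H_{\tau,0}}\,\ee^{-(1-2\eta)H_{\tau,0}-W_\tau}\,\ee^{-\eta H_{\tau,0}}\,,\qquad z_\tau^\eta=\frac{\tr P_\tau^\eta}{Z_0}\,.
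\end{equation}
The choice $\eta=0$ gives the grand canonical ensemble, and $\eta>0$ gives the modified ensemble of \cite{FKSS17,Soh}. A bounded operator $\xi$ on $\fH^{(r)}$ is lifted to $\cF$ by
\begin{equation}\label{eq:Theta}
\Theta(\xi)=\int\dd\bx\,\dd\by\;\xi(\bx;\by)\,\phi_\tau^*(x_1)\cdots\phi_\tau^*(x_r)\,\phi_\tau(y_1)\cdots\phi_\tau(y_r)
=\bigoplus_n\frac1{\tau^r}\sum_{\substack{1\leq i_1,\dots,i_r\leq n\\ \text{distinct}}}\xi_{i_1\dots i_r}\,,
\end{equation}
where $\xi_{i_1\dots i_r}$ acts in the variables $x_{i_1},\dots,x_{i_r}$. The quantum $r$-particle correlation function $\gamma_{\tau,r}^\eta$ is the operator on $\fH^{(r)}$ determined by
\begin{equation}\label{eq:gammatau}
\tr(\xi\,\gamma_{\tau,r}^\eta)=\frac{\tr(\Theta(\xi)P_\tau^\eta)}{\tr P_\tau^\eta}\qquad\text{for all $\xi$ with }\|\xi\|_*<\infty\,.
\end{equation}

\subsection{Statement of the main results}

\begin{theorem}[$d$-admissible potentials]\label{thm:main}
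Let $d\in\{1,2,3\}$, let $w$ be $d$-admissible, and let $(w_\tau)$ be a regularisation of $w$. Then for every $r\geq1$, as $\tau\to\infty$,
\begin{equation}\label{eq:main}
z_\tau^\eta\to z\qquad\text{and}\qquad\|\gamma_{\tau,r}^\eta-\gamma_r\|_{\fS}\to0\,,\qquad\text{uniformly in }\eta\in[0,\tfrac12)\,.
\end{equation}
\end{theorem}

\begin{theorem}[Endpoint-admissible potentials]\label{thm:end}
Let $d=2$, let $w$ be endpoint-admissible, and let $(w_\tau)$ be a regularisation of $w$. Then \eqref{eq:main} holds for every $r\geq1$.
\end{theorem}

Theorems 1.9 and 1.10 of \cite{Soh} correspond to $\eta=0$ for $d=1$ and to $0<\eta\leq\frac14$ for $d=2,3$. Our proof does not distinguish between values of $\eta$, so the unmodified ensemble is included in all dimensions. It also shows that the hypothesis $w\geq0$ is not needed in the endpoint case, a possibility raised in \cite{Soh}.

\subsection{Strategy of proof}\label{sec:strategy}

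We realise the quantum particles and the classical field on one probability space. Define
\begin{equation}\label{eq:u}
u=T_\tau\phi=\sum_k\sqrt{g_k}\,\omega_k\,e_k\,,\qquad\text{where}\quad T_\tau e_k=\sqrt{\lambda_kg_k}\,e_k\,.
\end{equation}
Since $\E\|u\|_{L^2}^2=\varrho_\tau$, we have $u\in\fH$ almost surely. Conditionally on $\omega$, let $\bX\in\cX$ be a Poisson point process on $\Lambda$ with intensity $\tau|u(x)|^2\,\dd x$, with its points listed in random order. The only quantity that we have to control is
\[
\delta_\tau=\E\,\big|W_\tau(\bX)-W\big|\,.
\]

\begin{proposition}\label{prop:key}
Let $W_\tau\geq0$ be any measurable symmetric function on $\cX$ that is bounded on each $\Lambda^n$, and let $W\geq0$ be any finite measurable function of $\omega$. Define $z=\E\,\ee^{-W}$, and define $\gamma_r$, $z_\tau^\eta$, $\gamma_{\tau,r}^\eta$ by \eqref{eq:gamma}, \eqref{eq:P}, \eqref{eq:gammatau}. Then for all $r\geq0$, $\tau\geq1$ and $\eta\in[0,\frac12)$,
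\begin{equation}\label{eq:key}
\big\|z_\tau^\eta\,\gamma_{\tau,r}^\eta-z\,T_\tau^{\otimes r}\gamma_r\,T_\tau^{\otimes r}\big\|_{\fS}\leq C_r\sqrt{\delta_\tau}\,.
\end{equation}
For $r=0$ the left-hand side is $|z_\tau^\eta-z|$.
\end{proposition}

The reason is as follows. The free state $\Gamma$ is an average of coherent states, and in each of them the particles are distributed as $\bX$ given $\omega$. If $\delta_\tau$ is small, then $W_\tau$ is nearly constant in a typical one of these states, so it nearly commutes with $\Gamma$ (Lemma~\ref{lem:comm}). One application of Duhamel's formula then pulls $W_\tau$ out of the exponential in \eqref{eq:P} (Lemma~\ref{lem:fact}). After that, $W_\tau$ acts directly on a coherent state and may be replaced by the number $W$.

Several ingredients are borrowed. The coherent state representation of $\Gamma$ goes back to Glauber \cite{Gla}, and the description of the free gas as a Poisson process with random intensity to Macchi \cite{Mac}. Their use in the present problem follows Liang. The quantity $\delta_\tau$, up to the choice of classical interaction, and the variance identity behind \eqref{eq:shot} appear in operator form in \cite[Section 3]{Lia1}. L\"u \cite{Lu} also works with a joint law of Gaussian and conditionally Poisson variables. Domination of interacting kernels by free ones is used in \cite{FKSS17,LNR18,Lia1}, and the passage from states to correlation functions through second moments in \cite{LNR21}. Inequality \eqref{eq:skew} is a form of the known bound of the Wigner--Yanase skew information by the mean variance in a pure state decomposition \cite{WY,TP}. We prove it by a matrix computation in the style of \cite{AY}.

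What we add is the use of Lemmas~\ref{lem:comm} and~\ref{lem:fact} in place of the variational argument. In \cite{Lia1}, the free energy is bounded from below by the Golden--Thompson inequality. It is bounded from above by the Gibbs variational principle and a Berezin--Lieb inequality for the quantum relative entropy. The matching bounds are then converted into closeness of states. None of these steps occurs here: the two lemmas compare the states directly, by Bessel's inequality and the fundamental theorem of calculus. This is also why they cover $\eta>0$, where $P_\tau^\eta$ is not the Gibbs state of $H_{\tau,0}+W_\tau$ and the variational argument does not apply as it stands.

Apart from textbook analysis, we quote only the Trotter product formula, Wick's theorem for the free gas, and the moment formula for Poisson processes. Each is stated where it is used.

\subsection{Structure of the paper}
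Section~\ref{sec:quantum} contains the proof of Proposition~\ref{prop:key}, in which the form of the interaction plays no role. In Section~\ref{sec:classical} we show that $\delta_\tau\to0$ and deduce Theorem~\ref{thm:main}. Section~\ref{sec:end} supplies the one further estimate needed for Theorem~\ref{thm:end}.

\section{Analysis of the quantum system}\label{sec:quantum}

Throughout this section $\tau$ and $\eta$ are fixed, and $W_\tau$ and $W$ are as in Proposition~\ref{prop:key}.

\subsection{General framework}

We extend operators on $\cF$ by zero to $L^2(\cX)$. A Hilbert--Schmidt operator $M$ then has a kernel $M(\bx;\by)$ whose $L^2$ norm is $\|M\|_{\fS^2}$. Inequalities between kernels are meant almost everywhere. For $t>0$ the operator $\Gamma^t$ is trace class. Its kernel vanishes between different particle numbers, and on $\Lambda^n\times\Lambda^n$ it equals
\[
\Gamma^t(\bx;\by)=\frac1{Z_0^t\,n!}\sum_{\pi\in S_n}\prod_{i=1}^n\ee^{-th/\tau}(x_i;y_{\pi(i)})\,.
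\]
In particular $\Gamma^t(\bx;\by)=\Gamma^t(\by;\bx)\geq0$.

With $u$ as in \eqref{eq:u}, let $\psi\in\cF$ be the random coherent state
\[
\psi(x_1,\dots,x_n)=\ee^{-\tau\|u\|_{L^2}^2/2}\,\frac{\tau^{n/2}}{\sqrt{n!}}\,u(x_1)\cdots u(x_n)\,.
\]
It is a unit vector, and $|\psi(\bx)|^2\,\dd\bx$ is the law of $\bX$ given $\omega$. Hence, for a bounded symmetric function $F$ on $\cX$ and a bounded function $f$ of $\omega$,
\begin{equation}\label{eq:dictionary}
\E\,\|(F-f)\psi\|^2=\E\,|F(\bX)-f|^2\,.
\end{equation}
Moreover $\phi_\tau(x)\psi=u(x)\psi$, so that
\begin{equation}\label{eq:symbol}
\langle\psi,\Theta(\xi)\psi\rangle=\langle u^{\otimes r},\xi\,u^{\otimes r}\rangle\,.
\end{equation}

\begin{lemma}\label{lem:coh}
We have $\Gamma=\E\,|\psi\rangle\langle\psi|$.
\end{lemma}

\begin{proof}
Let $(\Phi_m)$ be the occupation number basis of $\cF$, indexed by finitely supported sequences $m=(m_k)_{k\in\Z^d}$ of nonnegative integers. With $\nu_k=\tau g_k$ we have
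\[
\Gamma\Phi_m=\mu_m\Phi_m\,,\qquad\mu_m=\prod_k(1-\ee^{-\lambda_k/\tau})\,\ee^{-m_k\lambda_k/\tau}=\prod_k\frac{\nu_k^{m_k}}{(1+\nu_k)^{m_k+1}}>0\,.
\]
The coordinates of $\psi$ are
\[
\psi_m=\langle\Phi_m,\psi\rangle=\prod_k\ee^{-\nu_k|\omega_k|^2/2}\,\frac{(\sqrt{\nu_k}\,\omega_k)^{m_k}}{\sqrt{m_k!}}\,.
\]
Averaging over the phases of the $\omega_k$ gives $\E[\psi_m\bar\psi_\ell]=0$ for $m\neq\ell$. The $|\omega_k|^2$ are independent exponential variables of mean one, which gives $\E|\psi_m|^2=\mu_m$.
\end{proof}

\subsection{The commutator estimate}

\begin{lemma}\label{lem:comm}
For $0<t<1$,
\[
\int\dd\bx\,\dd\by\;|W_\tau(\bx)-W_\tau(\by)|\;\Gamma^t(\bx;\by)\,\Gamma^{1-t}(\bx;\by)\leq2\delta_\tau\,.
\]
\end{lemma}

\begin{proof}
We show that, for real $F$ and $f$ as in \eqref{eq:dictionary},
\begin{equation}\label{eq:skew}
\int\dd\bx\,\dd\by\;|F(\bx)-F(\by)|^2\;\Gamma^t(\bx;\by)\,\Gamma^{1-t}(\bx;\by)\leq2\,\E\,|F(\bX)-f|^2\,.
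\end{equation}
The lemma follows on taking $F=\mathbf{1}_{W_\tau>s}$ and $f=\mathbf{1}_{W>s}$ and integrating over $s>0$, because $\int_0^\infty|\mathbf{1}_{a>s}-\mathbf{1}_{b>s}|^2\,\dd s=|a-b|$ for $a,b\geq0$.

The left-hand side of \eqref{eq:skew} is the Hilbert--Schmidt inner product of $[F,\Gamma^t]$ and $[F,\Gamma^{1-t}]$. With $F_{m\ell}=\langle\Phi_m,F\Phi_\ell\rangle$, it therefore equals
\begin{equation}\label{eq:amgm}
\sum_{m,\ell}(\mu_m^t-\mu_\ell^t)(\mu_m^{1-t}-\mu_\ell^{1-t})\,|F_{m\ell}|^2\leq\sum_{m,\ell}(\sqrt{\mu_m}-\sqrt{\mu_\ell})^2\,|F_{m\ell}|^2\,,
\end{equation}
where we used $a^tb^{1-t}+a^{1-t}b^t\geq2\sqrt{ab}$.

By Lemma~\ref{lem:coh}, the random variables $\zeta_m=\psi_m/\sqrt{\mu_m}$ are orthonormal in $L^2(\mathbb{P})$. Put $f_{m\ell}=\E[f\zeta_m\bar\zeta_\ell]$ and
\[
a_{m\ell}=\E\big[\bar\zeta_\ell\,\langle\Phi_m,(F-f)\psi\rangle\big]=\sqrt{\mu_\ell}\,F_{m\ell}-\sqrt{\mu_m}\,f_{m\ell}\,.
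\]
Both $(F_{m\ell})$ and $(f_{m\ell})$ are Hermitian matrices, so
\begin{align*}
|a_{m\ell}|^2+|a_{\ell m}|^2&=(\mu_m+\mu_\ell)\big(|F_{m\ell}|^2+|f_{m\ell}|^2\big)-4\sqrt{\mu_m\mu_\ell}\,\re\big(F_{m\ell}\bar f_{m\ell}\big)\\
&\geq(\sqrt{\mu_m}-\sqrt{\mu_\ell})^2\,|F_{m\ell}|^2\,.
\end{align*}
Thus the right-hand side of \eqref{eq:amgm} is at most $2\sum_{m,\ell}|a_{m\ell}|^2$. By Bessel's inequality this is at most $2\,\E\|(F-f)\psi\|^2$, and \eqref{eq:dictionary} gives \eqref{eq:skew}.
\end{proof}

\subsection{Factorisation of the thermal state}

Set
\[
V=\frac{W_\tau}{1-2\eta}\,,\qquad R_s=Z_0^{-s}\,\ee^{-s(H_{\tau,0}+V)}\,,\qquad A=\Gamma^\eta R_{1/2-\eta}\,,\qquad B=\ee^{-W_\tau/2}\,\Gamma^{1/2}\,.
\]
Then $AA^*=P_\tau^\eta/Z_0$. If $W_\tau$ commuted with $H_{\tau,0}$, we would have $A=B$.

\begin{lemma}\label{lem:fact}
The kernels of $A$ and $B$ lie between $0$ and $\Gamma^{1/2}(\bx;\by)$, and $\|A-B\|_{\fS^2}^2\leq\delta_\tau$.
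\end{lemma}

\begin{proof}
All the operators involved preserve each $\fH^{(n)}$, and there $V$ is bounded. On $\fH^{(n)}$, the Trotter product formula \cite[Section VIII.8]{RS} states that $R_s$ is the strong limit of $(\Gamma^{s/N}\ee^{-sV/N})^N$ as $N\to\infty$. Since $\Gamma^{s/N}$ has a nonnegative kernel and $0\leq\ee^{-sV/N}\leq1$, we obtain
\begin{equation}\label{eq:dom}
0\leq R_s(\bx;\by)\leq\Gamma^s(\bx;\by)\qquad(s>0)\,.
\end{equation}
This gives the first claim for $A$, and for $B$ it follows from $W_\tau\geq0$. In particular,
\begin{equation}\label{eq:AB1}
|(A-B)(\bx;\by)|\leq\Gamma^{1/2}(\bx;\by)\,.
\end{equation}

The operator $\ee^{-(t-\eta)V}\Gamma^tR_{1/2-t}$ equals $A$ at $t=\eta$ and $B$ at $t=\frac12$. On $\fH^{(n)}$ it is strongly continuous on $[\eta,\frac12]$ and differentiable in the interior, and $H_{\tau,0}$ cancels from its derivative. Hence
\[
A-B=\int_\eta^{1/2}\dd t\;\ee^{-(t-\eta)V}\,[V,\Gamma^t]\,R_{1/2-t}\,.
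\]
The kernel of $[V,\Gamma^t]$ is $(V(\bx)-V(\bx'))\,\Gamma^t(\bx;\bx')$, so by \eqref{eq:dom},
\begin{equation}\label{eq:AB2}
|(A-B)(\bx;\by)|\leq\int_\eta^{1/2}\dd t\int\dd\bx'\;|V(\bx)-V(\bx')|\;\Gamma^t(\bx;\bx')\,\Gamma^{1/2-t}(\bx';\by)\,.
\end{equation}
Multiply \eqref{eq:AB1} by \eqref{eq:AB2} and integrate over $\bx$ and $\by$. The integral over $\by$ produces $\Gamma^{1-t}(\bx;\bx')$, and Lemma~\ref{lem:comm} yields
\[
\|A-B\|_{\fS^2}^2\leq\int_\eta^{1/2}\dd t\int\dd\bx\,\dd\bx'\;|V(\bx)-V(\bx')|\;\Gamma^t(\bx;\bx')\,\Gamma^{1-t}(\bx;\bx')\leq\Big(\frac12-\eta\Big)\frac{2\delta_\tau}{1-2\eta}=\delta_\tau\,.\qedhere
\]
\end{proof}

\subsection{Bounds on the observables}

\begin{lemma}\label{lem:obs}
Let $\xi$ be self-adjoint on $\fH^{(r)}$ with $\|\xi\|_*<\infty$, and let $M$ be an operator on $\cF$ with $|M(\bx;\by)|\leq\Gamma^{1/2}(\bx;\by)$. Then $\|\Theta(\xi)M\|_{\fS^2}\leq C_r\|\xi\|_*$.
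\end{lemma}

\begin{proof}
Let $d=1$. By \eqref{eq:Theta}, the norm of $\Theta(\xi)$ on $\fH^{(n)}$ is at most $(n/\tau)^r\|\xi\|_*$. Since $\cN$ is a multiplication operator,
\[
\|\Theta(\xi)M\|_{\fS^2}^2\leq\|\xi\|_*^2\,\|(\cN/\tau)^rM\|_{\fS^2}^2\leq\|\xi\|_*^2\,\tr\big((\cN/\tau)^{2r}\,\Gamma\big)\,.
\]
The last trace is bounded uniformly in $\tau$. Indeed, $(1-\ee^{-x})/x$ is decreasing, so
\[
\tr\big(\ee^{\kappa\cN/(2\tau)}\,\Gamma\big)=\prod_{k\in\Z}\frac{1-\ee^{-\lambda_k/\tau}}{1-\ee^{-(\lambda_k-\kappa/2)/\tau}}\leq\prod_{k\in\Z}\frac{\lambda_k}{\lambda_k-\kappa/2}<\infty\,.
\]

Let $d=2,3$. By \eqref{eq:Theta}, the modulus of the kernel of $\Theta(\xi)M$ can only increase if we replace $M$ by $\Gamma^{1/2}$ and the kernel of $\xi$ by its modulus. The latter replacement preserves self-adjointness and $\|\xi\|_{\fS^2}$. It is therefore enough to prove
\begin{equation}\label{eq:second}
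\tr\big(\Theta(\xi)^2\,\Gamma\big)\leq(2r)!\,\big(1+\|h^{-1}\|_{\fS^2}\big)^{2r}\,\|\xi\|_{\fS^2}^2\,.
\end{equation}
Put $b_k=\phi_\tau(e_k)$ and write
\[
\Theta(\xi)=\sum\xi_{k_1\dots k_r;\,l_1\dots l_r}\;b_{k_1}^*\cdots b_{k_r}^*\,b_{l_1}\cdots b_{l_r}\,.
\]
The array of coefficients has $\ell^2$ norm $\|\xi\|_{\fS^2}$. We may assume that it is finitely supported. The general case then follows from Fatou's lemma for the sum over $n$, since $\Theta(\xi)$ restricted to $\fH^{(n)}$ is norm continuous in $\xi$.

Wick's theorem \cite[Appendix B]{FKSS17} states that the expectation in $\Gamma$ of a product of operators $b_k,b_k^*$ is the sum, over all pairings of the factors, of the product of the expectations of the pairs, each pair being kept in its original order. The only nonzero pair expectations are
\[
\tr(b_k^*b_k\,\Gamma)=g_k\,,\qquad\tr(b_kb_k^*\,\Gamma)=g_k+\tau^{-1}\,.
\]
So $(2r)!$ pairings contribute to \eqref{eq:second}, and each consists of $2r$ pairs. Fix one of them. A pair within one factor $\Theta(\xi)$ replaces the array of that factor by $\sum_kg_k\,\xi_{\dots k\dots;\,\dots k\dots}$. By the Cauchy--Schwarz inequality, this multiplies its $\ell^2$ norm by at most $\|g\|_{\ell^2}\leq\|h^{-1}\|_{\fS^2}$. The remaining pairs match the remaining indices of one array with those of the other, each with a weight at most $1+\|h^{-1}\|_{\fS^2}$. A last application of the Cauchy--Schwarz inequality gives \eqref{eq:second}.
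\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}

Let $\xi$ be self-adjoint with $\|\xi\|_*\leq1$. Then $\Theta=\Theta(\xi)$ is self-adjoint, being a direct sum of bounded self-adjoint operators. We use twice the inequality
\begin{equation}\label{eq:cs}
|\langle a,\Theta a\rangle-\langle b,\Theta b\rangle|=|\langle a-b,\Theta a\rangle+\langle\Theta b,a-b\rangle|\leq\|a-b\|\,\big(\|\Theta a\|+\|\Theta b\|\big)\,.
\end{equation}

First take $a=A$ and $b=B$ in the Hilbert space $\fS^2(\cF)$. We have $\langle A,\Theta A\rangle=z_\tau^\eta\tr(\xi\gamma_{\tau,r}^\eta)$, so Lemmas~\ref{lem:fact} and~\ref{lem:obs} give
\begin{equation}\label{eq:step1}
\big|z_\tau^\eta\tr(\xi\gamma_{\tau,r}^\eta)-\langle B,\Theta B\rangle\big|\leq C_r\sqrt{\delta_\tau}\,.
\end{equation}

Next take $a=\ee^{-W_\tau/2}\psi$ and $b=\ee^{-W/2}\psi$ in the Hilbert space $L^2(\mathbb{P};\cF)$. Applying Lemma~\ref{lem:coh} on each $\fH^{(n)}$ and summing over $n$, we find
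\[
\|\Theta a\|=\|\Theta B\|_{\fS^2}\,,\qquad\|\Theta b\|\leq\|\Theta\,\Gamma^{1/2}\|_{\fS^2}\,,\qquad\langle a,\Theta a\rangle=\langle B,\Theta B\rangle\,.
\]
Both norms are at most $C_r$ by Lemma~\ref{lem:obs}. By \eqref{eq:dictionary} and the inequality $|\ee^{-s/2}-\ee^{-t/2}|^2\leq|s-t|$ for $s,t\geq0$, we have $\|a-b\|^2\leq\delta_\tau$. Finally, by \eqref{eq:symbol}, \eqref{eq:u} and \eqref{eq:gamma},
\[
\langle b,\Theta b\rangle=\E\big[\ee^{-W}\langle u^{\otimes r},\xi\,u^{\otimes r}\rangle\big]=z\tr\big(\xi\,T_\tau^{\otimes r}\gamma_rT_\tau^{\otimes r}\big)\,.
\]
Hence \eqref{eq:cs} gives
\begin{equation}\label{eq:step2}
\big|\langle B,\Theta B\rangle-z\tr\big(\xi\,T_\tau^{\otimes r}\gamma_rT_\tau^{\otimes r}\big)\big|\leq C_r\sqrt{\delta_\tau}\,.
\end{equation}
Add \eqref{eq:step1} and \eqref{eq:step2} and take the supremum over $\xi$. The operator in \eqref{eq:key} is self-adjoint, so this supremum is its norm in $\fS$. \qed

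\section{Analysis of the classical system}\label{sec:classical}

We now return to the interactions \eqref{eq:W1} and \eqref{eq:W23} and show that $\delta_\tau\to0$. This is a law of large numbers for the points $X_1,X_2,\dots$ of $\bX$. We use the moment formula for Poisson processes \cite[Chapter 4]{LP}: for bounded measurable $F$ on $\Lambda^n$,
\begin{equation}\label{eq:poisson}
\E\bigg[\sum_{i_1,\dots,i_n\text{ distinct}}F(X_{i_1},\dots,X_{i_n})\,\bigg|\,\omega\bigg]=\tau^n\int\dd x_1\cdots\dd x_n\,F(x_1,\dots,x_n)\prod_{i=1}^n|u(x_i)|^2\,.
\end{equation}

\subsection{Convergence of the interaction for \texorpdfstring{$d=1$}{d=1}}

\begin{lemma}\label{lem:1}
If $w$ is $1$-admissible and $(w_\tau)$ is a regularisation of $w$, then $\delta_\tau\to0$.
\end{lemma}

\begin{proof}
Put $f=|u|^2$. Since $u(x)$ is a complex Gaussian of variance $\varrho_\tau\leq\tr h^{-1}$, the moments $\E f(x)^n=n!\,\varrho_\tau^n$ are bounded uniformly in $x$ and $\tau$. By \eqref{eq:poisson},
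\[
\E[W_\tau(\bX)\mid\omega]=\tfrac12\langle f,w_\tau*f\rangle\,.
\]
Expand $W_\tau(\bX)^2$ and sort the terms by whether the two pairs of indices share no, one or two elements. By \eqref{eq:poisson} and the inequalities of H\"older and Young,
\begin{align*}
\operatorname{Var}\big(W_\tau(\bX)\mid\omega\big)&=\frac1\tau\big\langle f,(w_\tau*f)^2\big\rangle+\frac1{2\tau^2}\big\langle f,w_\tau^2*f\big\rangle\\
&\leq\frac{\|w_\tau\|_{L^1}^2}{\tau}\,\|f\|_{L^3}^3+\frac{\|w_\tau\|_{L^1}\|w_\tau\|_{L^\infty}}{2\tau^2}\,\|f\|_{L^2}^2\,.
\end{align*}
The expectation of the right-hand side is $O(\tau^{-1})$. Thus $W_\tau(\bX)-\frac12\langle f,w_\tau*f\rangle\to0$ in $L^2(\mathbb{P})$.

By dominated convergence,
\[
\E\,\|u-\phi\|_{L^4}^4=2\Big(\sum_k\big(\lambda_k^{-1/2}-g_k^{1/2}\big)^2\Big)^2\to0\,,
\]
so $f\to|\phi|^2$ in $L^2(\mathbb{P};L^2(\Lambda))$. Also $w_\tau\to w$ in $L^1$. The bound $|\langle f_1,v*f_2\rangle|\leq\|v\|_{L^1}\|f_1\|_{L^2}\|f_2\|_{L^2}$ now shows that $W\in L^1(\mathbb{P})$ and that $\frac12\langle f,w_\tau*f\rangle\to W$ in $L^1(\mathbb{P})$.
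\end{proof}

\subsection{Convergence of the interaction for \texorpdfstring{$d=2,3$}{d=2,3}}

Here the singularity of $w$ is measured by the weight
\[
S(q)=\sum_k\frac1{\lambda_k\lambda_{k+q}}\leq\tr h^{-2}\,,\qquad q\in\Z^d\,.
\]

\begin{lemma}\label{lem:23}
Let $d=2,3$, let $w\in L^1(\Lambda)$ be real and even with $\hat w\geq0$, and let $(w_\tau)$ satisfy (i) and (ii) of Definition~\ref{def:wtau}. Suppose that
\begin{equation}\label{eq:S}
\sum_q\hat w(q)\,S(q)<\infty\qquad\text{and}\qquad\lim_{\tau\to\infty}\sum_q|\hat w_\tau(q)-\hat w(q)|\,S(q)=0\,.
\end{equation}
Then $W_{[K]}$ converges in $L^1(\mathbb{P})$ to a limit $W\geq0$, and $\delta_\tau\to0$.
\end{lemma}

\begin{proof}
For fixed $q$, the random variables $\bar\omega_k\omega_{k+q}-\mathbf{1}_{q=0}$, $k\in\Z^d$, are orthonormal. For any sequence $c$ with $0\leq c_k\leq\lambda_k^{-1}$ we can therefore define
\[
\sigma_q^c=\sum_k\sqrt{c_kc_{k+q}}\,\big(\bar\omega_k\omega_{k+q}-\mathbf{1}_{q=0}\big)\in L^2(\mathbb{P})\,.
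\]
If $c$ is summable, then $\sigma_q^c$ is the $q$-th Fourier coefficient of $|\sum_k\sqrt{c_k}\,\omega_ke_k|^2-\sum_kc_k$. We omit the superscript when $c_k=\lambda_k^{-1}$. By orthonormality, $\E|\sigma_q^c|^2$ and $\E|\sigma_q^c-\sigma_q|^2$ are at most $S(q)$. By dominated convergence, first in $k$ and then in $q$,
\begin{equation}\label{eq:sigma}
\sum_q\hat w(q)\,\E|\sigma_q^c-\sigma_q|^2\to0\qquad\text{if }c_k\to\lambda_k^{-1}\text{ for each }k\,.
\end{equation}

Now let $\mathcal{H}=L^2(\mathbb{P};\ell^2(\Z^d))$. By the Cauchy--Schwarz inequality, the map $Q(v)=\frac12\|v\|_{\ell^2}^2$ is continuous from $\mathcal{H}$ to $L^1(\mathbb{P})$. For $c_k=\lambda_k^{-1}\mathbf{1}_{|k|\leq K}$ we have $W_{[K]}=Q(\hat w^{1/2}\sigma^c)$. By \eqref{eq:sigma}, this converges to $W=Q(\hat w^{1/2}\sigma)$.

Similarly $W_\tau(\bX)=Q(\hat w_\tau^{1/2}D(\bX))$ by \eqref{eq:W23}. So it suffices to show that each term on the right-hand side of
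\[
\hat w_\tau^{1/2}D(\bX)-\hat w^{1/2}\sigma=\hat w_\tau^{1/2}\big(D(\bX)-\sigma^g\big)+\big(\hat w_\tau^{1/2}-\hat w^{1/2}\big)\sigma^g+\hat w^{1/2}(\sigma^g-\sigma)
\]
tends to zero in $\mathcal{H}$. For the third term this is \eqref{eq:sigma}. The squared norm of the second is at most $\sum_q|\hat w_\tau(q)-\hat w(q)|S(q)$, which tends to zero by \eqref{eq:S}.

For the first term, \eqref{eq:poisson} with $n=1,2$ shows that, given $\omega$, the variable $D_q(\bX)$ has mean $\sigma_q^g$ and variance $\tau^{-1}\|u\|_{L^2}^2$. With \eqref{eq:summable} we obtain
\begin{equation}\label{eq:shot}
\sum_q\hat w_\tau(q)\,\E\big|D_q(\bX)-\sigma_q^g\big|^2=\frac{\varrho_\tau}\tau\sum_q\hat w_\tau(q)\leq C\tau^{\beta-1}\varrho_\tau\,.
\end{equation}
The condition on $\beta$ allows us to choose $a$ with $\frac d2-1<a<1-\beta$. Then $0<a<1$, so $\ee^x-1\geq x+\frac12x^2\geq\frac12x^{1+a}$ for $x\geq0$. Hence $\varrho_\tau\leq2\tau^a\sum_k\lambda_k^{-1-a}\leq C\tau^a$, and \eqref{eq:shot} tends to zero.
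\end{proof}

\begin{lemma}\label{lem:Lp}
Let $d=2,3$. If $w$ is $d$-admissible and $(w_\tau)$ is a regularisation of $w$, then \eqref{eq:S} holds.
\end{lemma}

\begin{proof}
Let $G=\sum_k\lambda_k^{-1}e_k$, and denote conjugate exponents by a prime. By the Hausdorff--Young inequality, $G\in L^\alpha$ whenever $\alpha\geq2$ and $\alpha'>d/2$. This means $2\leq\alpha<\infty$ if $d=2$ and $2\leq\alpha<3$ if $d=3$. The assumption on $p$ puts $2p'$ in this range, so $G^2\in L^{p'}$. The Fourier coefficients of the even function $G^2$ are the numbers $S(q)$. For $v\in L^p$ with $\hat v\geq0$, monotone convergence therefore gives
\[
\sum_q\hat v(q)\,S(q)=\lim_{s\downarrow0}\int(\ee^{s\Delta}v)\,G^2=\int v\,G^2\,.
\]
Taking $v=w$ and $v=w_\tau$, we get $\sum_q\hat w_\tau(q)S(q)\to\sum_q\hat w(q)S(q)<\infty$. The summands are nonnegative and converge for each $q$, so Scheff\'e's lemma yields \eqref{eq:S}.
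\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}

By Lemmas~\ref{lem:1}--\ref{lem:Lp} we have $\delta_\tau\to0$. The operators $T_\tau$ are self-adjoint contractions that converge strongly to the identity. Since $\gamma_r\in\fS$, approximating $\gamma_r$ by operators of finite rank shows that $T_\tau^{\otimes r}\gamma_rT_\tau^{\otimes r}\to\gamma_r$ in $\fS$. Proposition~\ref{prop:key} now gives
\[
z_\tau^\eta\to z\qquad\text{and}\qquad z_\tau^\eta\,\gamma_{\tau,r}^\eta\to z\,\gamma_r\quad\text{in }\fS\,,
\]
uniformly in $\eta\in[0,\frac12)$. As $z>0$, this proves \eqref{eq:main}. \qed

\section{Endpoint-admissible interaction potentials}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:end}]
By Lemma~\ref{lem:23} and the argument of Section~\ref{sec:proofmain}, we only need to check \eqref{eq:S}. Put $a=\min\{\epsilon/2,1\}$. Then $w\in H^{-1+a}$, and $w_\tau\to w$ in this space.

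The substitution $k\mapsto-k-q$ exchanges $\lambda_k$ and $\lambda_{k+q}$. At the cost of a factor $2$, we may thus restrict the sum defining $S(q)$ to $|k|\leq|k+q|$. In that region $|k+q|\geq\max\{|k|,|q|/2\}$, and hence
\[
S(q)\leq C\langle q\rangle^{-2+a/2}\sum_{k\in\Z^2}\langle k\rangle^{-2-a/2}\leq C\langle q\rangle^{-2+a/2}\,.
\]
It follows that $\sum_{q\in\Z^2}\langle q\rangle^{2-2a}S(q)^2<\infty$. The Cauchy--Schwarz inequality then gives
\[
\sum_q|\hat v(q)|\,S(q)\leq C\,\|v\|_{H^{-1+a}}\,.
\]
Taking $v=w$ and $v=w_\tau-w$ proves \eqref{eq:S}.
\end{proof}

\begin{remark}
For $d=2,3$ and $\hat w\geq0$, the first condition in \eqref{eq:S} says exactly that $\sup_K\E\,W_{[K]}<\infty$. If it holds, then $w_\tau=\ee^{s\Delta}w$ with $s=\tau^{-2\beta/d}$ satisfies the second condition, by dominated convergence. With this choice of $w_\tau$, the convergence \eqref{eq:main} therefore holds for every even $w\in L^1(\Lambda)$ of positive type whose Wick-ordered interaction has finite mean.
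\end{remark}

\end{document}
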